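\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Prescribing discrete Gaussian curvature\\ by hyperbolic area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu and Zheng proved a Kazdan-Warner type theorem for the combinatorial
$\alpha$-curvature of piecewise linear metrics in a discrete conformal class.
We give a short proof of all four cases of their theorem.
The cone angles of such a metric are the areas of the Voronoi cells of a
cusped hyperbolic surface. The discrete conformal energy is therefore a single
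integral over that surface. The lower bound needed for existence can be read
off from the integrand, and the theorem follows from one unconstrained
minimization. The existence part of Gu-Luo-Sun-Wu's discrete uniformization
theorem is proved along the way rather than assumed.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Kazdan and Warner \cite{KW} studied which functions on a closed surface are
Gaussian curvatures of metrics in a given conformal class.
For polyhedral surfaces, conformal change is modelled by Luo's vertex
scaling \cite{Luo}, and one is led to the following problem.

\medskip
\noindent\textbf{Discrete Kazdan-Warner problem.}
Given a polyhedral surface and a function on its vertices, decide whether some
discrete conformal metric has this function as its curvature.
\medskip

For the angle defect, the problem was solved by Gu-Luo-Sun-Wu \cite{GLSW},
and Springborn \cite{Springborn} gave a variational proof of their result.
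The angle defect does not change when the metric is rescaled, unlike the smooth
curvature. This led Xu \cite{Xu} to consider the combinatorial
$\alpha$-curvature, for which Xu-Zheng \cite{XZ} proved an existence theorem
under sign conditions. They later extended it to decorated metrics by the same
method \cite{XZ2}. The purpose of this paper is to give a simpler proof of the
theorem of \cite{XZ}.

\subsection{Statements of main results}

Throughout, $S$ is a closed connected surface and $V\subset S$ is finite and
nonempty. A piecewise linear (PL) metric on $(S,V)$ is a flat metric with cone
points only in $V$. Its curvature at $i\in V$ is $K_i=2\pi-\Theta_i$, where
$\Theta_i$ is the cone angle, and $\sum_iK_i=2\pi\chi(S)$.
Every PL metric admits a Delaunay triangulation. This is a decomposition into
Euclidean triangles with vertex set $V$ in which the two angles facing any edge
add up to at most $\pi$. Loops and multiple edges are allowed.

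\begin{definition}[\cite{GLSW}]\label{def conformal}
Two PL metrics are \emph{discrete conformal} if they are joined by finitely many
moves of the following two kinds on pairs (PL metric, Delaunay triangulation).
\begin{description}
\item[(a)] Keep the triangulation, and replace each edge length $l_{ij}$ by
$l_{ij}e^{(u_i+u_j)/2}$ for some $u\in\mathbb{R}^V$.
\item[(b)] Keep the metric, up to an isometry homotopic to the identity in
$(S,V)$, and pass to another Delaunay triangulation.
\end{description}
We write $\mathcal{D}(d)$ for the set of metrics discrete conformal to $d$.
\end{definition}

The metrics in $\mathcal{D}(d)$ are parameterized by their conformal factors
$u\in\mathbb{R}^V$, as recalled in Section \ref{section 2}. We denote them by
$d(u)$ and their curvatures by $K(u)$.

\begin{definition}[\cite{Xu}]
For $\alpha\in\mathbb{R}$, the \emph{combinatorial $\alpha$-curvature} of $d(u)$
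at $i\in V$ is $R_{\alpha,i}=e^{-\alpha u_i}K_i(u)$.
\end{definition}

\begin{theorem}[Xu-Zheng \cite{XZ}]\label{main theorem}
Let $d$ be a PL metric on $(S,V)$. Let $\alpha\in\mathbb{R}$ and
$\overline{R}\in\mathbb{R}^V$ satisfy one of the following:
\begin{description}
\item[(1)] $\chi(S)>0$, $\alpha<0$ and $\overline{R}>0$;
\item[(2)] $\chi(S)<0$, $\alpha\neq0$, $\overline{R}\leq0$ and
$\overline{R}\not\equiv0$;
\item[(3)] $\chi(S)=0$, $\alpha\neq0$ and $\overline{R}\equiv0$;
\item[(4)] $\alpha=0$, $\overline{R}<2\pi$ and
$\sum_i\overline{R}_i=2\pi\chi(S)$.
\end{description}
Then some metric in $\mathcal{D}(d)$ has combinatorial $\alpha$-curvature
$\overline{R}$.
\end{theorem}

\begin{remark}
In \cite{XZ}, the cases \textbf{(3)} and \textbf{(4)} are quoted from
\cite{GLSW}. The other two are split into three constrained minimization
problems. These are solved using the $C^2$ energy of \cite{GLSW}, Akiyoshi's
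finiteness theorem \cite{Akiyoshi}, and Kou\v{r}imsk\'{a}'s analysis
\cite{Kourimska} of degenerating triangles and of the Lobachevsky function
formula for the energy. We use none of these results. Our only input from
discrete conformal geometry is the parameterization of $\mathcal{D}(d)$
(Theorem \ref{correspondence}). It is needed to define $R_\alpha$ in the first
place, and it contains no statement about curvature.
\end{remark}

The main tool is the formula
\[
\mathbb{E}(u)=2\pi\sum_{i\in V}u_i-\int_X\min_{i\in V}\,(b_i+u_i)\,dA
\]
for a potential of $K$. Here $X$ is the cusped hyperbolic surface attached to
$\mathcal{D}(d)$, and $b_i$ is the signed distance to a horocycle at the cusp $i$.
Neither $X$ nor $b_i$ depends on $u$, and no triangulation appears.

Several ideas behind this formula come from earlier work.
The passage from PL metrics to hyperbolic surfaces is due to
Bobenko-Pinkall-Springborn \cite{BPS} and Gu-Luo-Sun-Wu \cite{GLSW}, and builds
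on \cite{EP,Penner}.
The identity between cone angles and areas (Lemma \ref{area lemma}) is a cusped
form of the classical relation between curvature and the area of the Gauss
image, applied to the Epstein-Penner convex hull, whose boundary metric is
studied by Nie \cite{Nie}. Closest to that lemma is the envelope angle formula
of Lin-Liu \cite{LL}, who compute cone angles from the Voronoi boundary in a cusp
chart in order to prove a comparison principle. We claim no priority for the
identity, and prove it directly.
Integrals of a minimum, with cell volumes as partial derivatives, are the
standard dual functionals of semi-discrete optimal transport \cite{AHA}.
Oliker \cite{Oliker} and Bertrand \cite{Bertrand} used such functionals for
Alexandrov's curvature problem on spheres and on compact hyperbolic orbifolds.
Replacing a constraint by a logarithmic term, as in Section \ref{section 4}, is
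familiar from the smooth problem \cite{Moser}.
What this paper adds is the use of these ideas to eliminate the degeneration
analysis from the proof of Theorem \ref{main theorem}.

\subsection{Organization of the paper}

Section \ref{section 2} recalls the parameterization of $\mathcal{D}(d)$ and
expresses curvature by hyperbolic area.
Section \ref{section 3} derives the three properties of $\mathbb{E}$ that we need.
Section \ref{section 4} contains the proof of Theorem \ref{main theorem}.

\section{Discrete conformality of PL metrics and hyperbolic area}\label{section 2}

In this section, we describe all the curvatures $K(u)$ on one fixed hyperbolic
surface.

\subsection{Gu-Luo-Sun-Wu's correspondence}

Take a PL metric and a Delaunay triangulation with edge lengths $l_e$.
Replace each face by an ideal hyperbolic triangle with a horocycle at each
vertex, such that the signed distance between the horocycles along the edge $e$
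is $2\log l_e$. Glue these triangles so that the horocycles match.
The result is a \emph{decorated hyperbolic metric} on $S\setminus V$, that is,
a complete hyperbolic metric of finite area with a horocycle at each cusp.
The horocycles need not be embedded or disjoint.

\begin{theorem}[\cite{GLSW}, Theorem 4.3 and Corollary 4.7]\label{correspondence}
This construction does not depend on the choice of Delaunay triangulation.
It is a bijection from PL metrics on $(S,V)$ to decorated hyperbolic metrics on
$S\setminus V$, both taken up to isometries isotopic to the identity.
Two PL metrics are discrete conformal if and only if their underlying hyperbolic
metrics agree.
\end{theorem}

Let $X$ be the hyperbolic surface of $d$, with horocycles $H_i$ for $i\in V$.
For $u\in\mathbb{R}^V$, let $H_i(u)$ be obtained by moving $H_i$ a signed distance
$u_i$ towards its cusp. Then $d(u)\in\mathcal{D}(d)$ is the PL metric
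corresponding to $X$ with the horocycles $H_i(u)$.
A move of type \textbf{(a)} adds $u_i+u_j$ to $2\log l_{ij}$, so this parameter is
the conformal factor of Definition \ref{def conformal}, summed over the moves.

\subsection{Cone angles as areas of Voronoi cells}

The signed distance from a point of $\mathbb{H}^2$ to a horocycle is counted as
negative inside the horoball. For $p\in X$, choose a lift $z\in\mathbb{H}^2$, and
let $b_i(p)$ be the infimum of the signed distances from $z$ to the lifts of $H_i$.
The corresponding function for $H_i(u)$ is $b_i+u_i$.

\begin{lemma}\label{integrable}
The infimum is attained, and $b_i$ is $1$-Lipschitz and integrable on $X$.
\end{lemma}

\begin{proof}
Moving $H_i$ into the cusp changes $b_i$ by a constant, so we may assume that its
lifts bound disjoint horoballs. Only finitely many of them meet a given disk,
so the infimum is attained. It is $1$-Lipschitz because each signed distance is.
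Outside a compact set, $X$ consists of finitely many cusps
$\{y\geq y_0\}/(x\sim x+1)$ with $dA=y^{-2}dx\,dy$.
On each of them $|b_i|\leq C+\log(y/y_0)$, which is integrable.
\end{proof}

The Voronoi cells
\[
W_i(u)=\{p\in X\mid b_i(p)+u_i\leq b_j(p)+u_j\ \text{for all } j\in V\},
\qquad i\in V,
\]
are closed and cover $X$.

\begin{lemma}\label{area lemma}
For all $u\in\mathbb{R}^V$ and $i\in V$, we have $\Area W_i(u)=2\pi-K_i(u)$.
Distinct cells intersect in sets of area zero.
\end{lemma}

\begin{proof}
Fix a Delaunay triangulation $\mathcal{T}$ of $d(u)$, and view it also as an ideal
triangulation of $X$. Let $\Theta_i$ be the cone angles of $d(u)$.
Each face has Euclidean angle sum $\pi$ and hyperbolic area $\pi$, so
$\sum_i\Theta_i=\Area X$. Since the cells cover $X$, both assertions follow once
we show that
\begin{equation}\label{one sided}
\Area W_i(u)\leq\Theta_i\qquad\text{for each } i\in V.
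\end{equation}

Take the upper half-plane as the universal cover of $X$, with the line $\im z=1$
a lift of $H_i(u)$. The lifted edges ending at $\infty$ are vertical lines $e_k$
over points $\dots<x_0<x_1<\cdots$. The loop around the cusp acts by a translation
$\tau$ taking $x_k$ to $x_{k+m}$, where $m$ is the number of corners of
$\mathcal{T}$ at $i$. Let $\Delta_k$ be the Euclidean triangle of $d(u)$
corresponding to the ideal triangle $\infty\,x_kx_{k+1}$.
Write $l_k$, $l_{k+1}$, $a_k$ for the lengths of its sides $e_k$, $e_{k+1}$,
$x_kx_{k+1}$, and $\beta_k$, $\gamma_k$, $\theta_k$ for the angles facing them,
in this order. These data are $m$-periodic, and
$\Theta_i=\theta_1+\dots+\theta_m$.

Put $r_k=1/l_k$, and let $D_k$ be the Euclidean diameter of the lifted horocycle
at $x_k$. The signed distances between the horocycles along $e_k$ and along
$x_kx_{k+1}$ are
\[
2\log l_k=-\log D_k,\qquad
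2\log a_k=\log\frac{(x_{k+1}-x_k)^2}{D_kD_{k+1}}.
\]
Hence $D_k=r_k^2$ and $x_{k+1}-x_k=a_kr_kr_{k+1}$, so that
\[
(r_k,\ r_{k+1},\ x_{k+1}-x_k)=r_kr_{k+1}\,(l_{k+1},\ l_k,\ a_k).
\]
Thus the semicircles $|z-x_k|=r_k$ and $|z-x_{k+1}|=r_{k+1}$ meet at a point $z_k$,
and the Euclidean triangle $x_kx_{k+1}z_k$ is similar to $\Delta_k$.
Its angle at $x_k$ is $\beta_k$ and its angle at $x_{k+1}$ is $\gamma_k$.
On the semicircle about $x_k$ we therefore have
\[
\arg(z_k-x_k)=\beta_k,\qquad \arg(z_{k-1}-x_k)=\pi-\gamma_{k-1}.
\]
The Delaunay condition at $e_k$ is $\beta_k\leq\pi-\gamma_{k-1}$, and it gives
$\re z_{k-1}\leq\re z_k$. The region
\[
U_k=\{z\mid \re z_{k-1}\leq\re z\leq\re z_k,\ \ |z-x_k|\geq r_k\}
\]
has hyperbolic area
\[
\int_{\re z_{k-1}}^{\re z_k}\frac{dx}{\sqrt{r_k^2-(x-x_k)^2}}
=\pi-\gamma_{k-1}-\beta_k,
\]
by the substitution $x=x_k+r_k\cos\varphi$.

Now let $p\in W_i(u)$. By Lemma \ref{integrable}, $p$ has a lift $z$ for which
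the line $\im z=1$ minimizes the signed distance among all lifts of all the
$H_j(u)$. Applying a power of $\tau$, we may assume that
$\re z_0\leq\re z\leq\re z_m$. Comparing the signed distances to this line and to
the horocycle at $x_k$, we get
\[
-\log\im z\leq\log\frac{|z-x_k|^2}{D_k\im z},
\]
that is, $|z-x_k|\geq r_k$ for every $k$. So $z\in U_1\cup\dots\cup U_m$, and by
periodicity
\[
\Area W_i(u)\leq\sum_{k=1}^m(\pi-\gamma_{k-1}-\beta_k)
=\sum_{k=1}^m(\pi-\gamma_k-\beta_k)=\Theta_i .
\]
This proves (\ref{one sided}).
\end{proof}

\section{A variational principle without constraints}\label{section 3}

In this section, we study the function
\[
\mathbb{E}(u)=2\pi\sum_{i\in V}u_i-\int_X\min_{j\in V}\,(b_j+u_j)\,dA,
\qquad u\in\mathbb{R}^V,
\]
which is finite by Lemma \ref{integrable}. Set $\mathbf{1}=(1,\dots,1)$ and
\[
Z=\{u\in\mathbb{R}^V\mid \min_iu_i=0\}.
\]

\begin{proposition}\label{energy}
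The function $\mathbb{E}$ is continuous and has the following properties.
\begin{description}
\item[(a)] Its partial derivatives exist everywhere, and
$\partial\mathbb{E}/\partial u_i=K_i(u)$.
\item[(b)] $\mathbb{E}(u+c\mathbf{1})=\mathbb{E}(u)+2\pi\chi(S)c$ for all
$c\in\mathbb{R}$.
\item[(c)] $\mathbb{E}(u)\geq2\pi\sum_iu_i-C_0$ for all $u\in Z$, where
$C_0=\int_X\max_jb_j\,dA$.
\end{description}
\end{proposition}

\begin{proof}
The integrand is $1$-Lipschitz in $u$ for the maximum norm, and $X$ has finite
area, so $\mathbb{E}$ is continuous.
Fix $u$. By Lemma \ref{area lemma}, almost every point of $X$ lies in exactly one
cell. At such a point, the $u_i$-derivative of the integrand is $1$ if that cell
is $W_i(u)$, and $0$ otherwise. Dominated convergence gives
$\partial\mathbb{E}/\partial u_i=2\pi-\Area W_i(u)=K_i(u)$, which is \textbf{(a)}.
Part \textbf{(b)} holds because $2\pi|V|-\Area X=\sum_iK_i=2\pi\chi(S)$.
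If $u\in Z$, then some $u_j$ vanishes, so the integrand is at most $\max_jb_j$.
This gives \textbf{(c)}.
\end{proof}

\begin{remark}
By \textbf{(a)}, $\mathbb{E}$ agrees up to a constant with the energy used in
\cite{GLSW,XZ}. The inequality \textbf{(c)} takes the place of the asymptotic
expansion from \cite{Kourimska} on which the proof in \cite{XZ} rests.
\end{remark}

\section{Proof of Theorem \ref{main theorem}}\label{section 4}

In this section, we treat the four cases by a single minimization.
Write $\chi=\chi(S)$ and define
\[
G(u)=
\begin{cases}
\dfrac{2\pi\chi}{\alpha}\log\sum_{i}|\overline{R}_i|e^{\alpha u_i}
  &\text{in the cases \textbf{(1)} and \textbf{(2)}},\\[10pt]
\sum_{i}\overline{R}_iu_i
  &\text{in the cases \textbf{(3)} and \textbf{(4)}}.
\end{cases}
\]
This function is smooth and satisfies $G(u+c\mathbf{1})=G(u)+2\pi\chi c$.
By Proposition \ref{energy}\textbf{(b)}, $\mathbb{E}-G$ is invariant under adding
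multiples of $\mathbf{1}$. In the cases \textbf{(1)} and \textbf{(2)}, the nonzero
$\overline{R}_i$ all have the sign of $\chi$, so
\begin{equation}\label{gradient G}
\frac{\partial G}{\partial u_i}
=2\pi\chi\,\frac{\overline{R}_ie^{\alpha u_i}}{\sum_j\overline{R}_je^{\alpha u_j}}.
\end{equation}

We claim that there are constants $C$ and $\kappa<2\pi$ such that
\begin{equation}\label{bound G}
G(u)\leq C+\kappa\sum_iu_i\qquad\text{for all } u\in Z.
\end{equation}
In the case \textbf{(1)}, some $u_i$ vanishes and $\chi/\alpha<0$, so
$G(u)\leq\frac{2\pi\chi}{\alpha}\log\min_i\overline{R}_i$ and we take $\kappa=0$.
In the case \textbf{(2)}, $G$ is nonincreasing in each variable by
(\ref{gradient G}), so $G(u)\leq G(0)$ and again $\kappa=0$.
In the cases \textbf{(3)} and \textbf{(4)}, take $C=0$ and
$\kappa=\max_i\overline{R}_i$.

Proposition \ref{energy}\textbf{(c)} and (\ref{bound G}) give
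\[
\mathbb{E}(u)-G(u)\geq(2\pi-\kappa)\sum_i|u_i|-C_0-C\qquad\text{for all } u\in Z.
\]
So the continuous function $\mathbb{E}-G$ attains a minimum on the closed set $Z$,
say at $u^*$. Every line parallel to $\mathbf{1}$ meets $Z$. Hence each point
$u=u^*+c\mathbf{1}$ minimizes $\mathbb{E}-G$ on all of $\mathbb{R}^V$, and by
Proposition \ref{energy}\textbf{(a)} it satisfies
\[
K_i(u)=\frac{\partial G}{\partial u_i}(u)\qquad\text{for all } i\in V.
\]
In the cases \textbf{(3)} and \textbf{(4)} this reads $K(u)=\overline{R}$.
Since $\overline{R}\equiv0$ or $\alpha=0$, we get $R_\alpha=\overline{R}$.
In the cases \textbf{(1)} and \textbf{(2)}, the sum
$\sum_j\overline{R}_je^{\alpha u^*_j}$ has the sign of $\chi$ and $\alpha\neq0$.
So we can choose $c$ with $\sum_j\overline{R}_je^{\alpha u_j}=2\pi\chi$.
Then (\ref{gradient G}) gives $K_i(u)=\overline{R}_ie^{\alpha u_i}$, and $d(u)$
has combinatorial $\alpha$-curvature $\overline{R}$. \qed

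\begin{remark}
The same proof gives a sharp form of the case \textbf{(1)}.
Let $\chi>0$, $\alpha<0$ and $\overline{R}\geq0$, and set
$P=\{i\mid\overline{R}_i>0\}$.
Then $\overline{R}$ is the combinatorial $\alpha$-curvature of a metric in
$\mathcal{D}(d)$ if and only if $|P|>\chi$.
Indeed, a solution has $2\pi\chi=\sum_{i\in P}K_i$ with every $K_i<2\pi$, which
forces $|P|>\chi$. Conversely, with $G$ as in the case \textbf{(1)}, we have
$G(u)\leq\frac{2\pi\chi}{\alpha}\log\overline{R}_i+2\pi\chi u_i$ for each $i\in P$.
Averaging over $P$ gives (\ref{bound G}) with $\kappa=2\pi\chi/|P|<2\pi$, and the
rest of the proof is unchanged.
\end{remark}

\end{document}
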